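\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\re}{\rho_{\mathrm e}}
\newcommand{\ls}{\lesssim}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\tu}{\widetilde u}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
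\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}\newcommand{\sS}{\mathsf S}\newcommand{\sY}{\mathsf Y}
\newcommand{\sD}{\mathsf D}\newcommand{\sJ}{\mathsf J}\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}

\begin{document}

\title[A short proof of the quasineutral Euler limit]{A short proof of the global quasineutral Euler limit for the Vlasov-Poisson-Landau system with rarefaction waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Yang and Yu showed that the one-dimensional Vlasov-Poisson-Landau system for ions has global solutions converging to a rarefaction wave of the quasineutral Euler system when the Knudsen number $\eps$ and the Debye length $\eps^b$, $\frac35\le b\le1$, vanish together. We give a short proof of their theorem, with the same initial data, weighted norms and rates. The proof does not pass through the Navier-Stokes-Poisson system. The terms coupling the fluid and non-fluid parts cancel to leading order, and a compensating functional with constant coefficients supplies the fluid dissipation. The same argument gives the limit for all $\frac12<b\le1$.
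\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a collisional plasma with slab symmetry and massless electrons, the ion distribution $F(t,x,v)\ge0$, $x\in\R$, $v\in\R^3$, and the electric potential $\phi(t,x)$ solve the Vlasov-Poisson-Landau (VPL) system
\begin{equation}\label{vpl}
F_t+v_1F_x-\phi_x\pa_{v_1}F=\frac1\eps Q(F,F),\qquad -\lambda^2\phi_{xx}=\rho-\re(\phi),\qquad \rho=\int F\,dv .
\end{equation}
Here $\eps$ is the Knudsen number, $\lambda$ is the Debye length, and the electron density $\re$ is a given function such as $e^{\phi}$. Collisions are of Coulomb type:
\[
Q(F_1,F_2)=\nabla_v\cdot\int\Phi(v-v_*)\{F_1(v_*)\nabla F_2(v)-F_2(v)\nabla F_1(v_*)\}\,dv_*,\quad
\Phi(z)=\frac{|z|^2I-z\otimes z}{|z|^3}.
\]
For a fluid state $U=(\rho,u,\theta)$ we write
\[
M_U=\frac{\rho}{(2\pi\theta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2\theta}\Big),\qquad U_\circ=(1,0,1),\qquad \mu=M_{U_\circ}.
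\]
As $\eps,\lambda\to0$, one expects $F$ to approach $M_U$, where $U$ solves the quasineutral Euler system. Its isentropic form is
\begin{equation}\label{euler}
\rho_t+(\rho u_1)_x=0,\quad(\rho u_1)_t+(\rho u_1^2+\rho\theta)_x+\rho\phi_x=0,\quad\theta\rho^{-2/3}=\text{const},\quad\rho=\re(\phi).
\end{equation}

Duan, Yang and Yu \cite{DYY} justified this limit, globally in time, near a rarefaction wave $(U^R,\phi^R)(x/t)$ of \eqref{euler} joining two states $U_\pm$. They take
\begin{equation}\label{ab}
\lambda=\eps^b,\qquad\delta=k^{-1}\eps^{\frac35-\frac25a},\qquad \tfrac35\le b\le1,\qquad\max\{\tfrac23,4-5b\}\le a\le1,
\end{equation}
where $k$ is a small constant and $\delta$ is the length over which the wave is smoothed. The purpose of this paper is to prove their theorem by a simpler argument. We first state the consequence for the limit. The smoothed wave $\bar U$ and the assumption $(\cA)$ on $\re$ are described in Section \ref{s2}.

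\begin{theorem}\label{t1}
Assume $(\cA)$. There are $\eta_0,k_0,C>0$, depending only on $\re$, with the following property. Let $|U_\pm-U_\circ|\le\eta_0$ and
\begin{equation}\label{range}
0<\eps\le1,\qquad\lambda\ge\eps,\qquad k_0\delta\ge\max\{\eps^{1/3},\lambda^2/\eps\}.
\end{equation}
Then \eqref{vpl} with the data $M_{\bar U(0,x)}$ has a unique global classical solution, $F\ge0$, and for all $t>0$
\begin{equation}\label{rate}
\Big\|\frac{F(t)-M_{U^R(\cdot/t)}}{\sqrt\mu}\Big\|_{L^\infty_xL^2_v}+\|\phi(t)-\phi^R(\cdot/t)\|_{L^\infty_x}\le C\eps^{1/3}+C\frac\delta t\ln\Big(2+\frac t\delta\Big).
\end{equation}
\end{theorem}

The choice \eqref{ab} with $k\le k_0$ satisfies \eqref{range}. For $t\ge\ell>0$ and $\eps\le\frac12$, the right side of \eqref{rate} is then at most $C_{\ell,k}\,\eps^{\frac35-\frac25a}|\ln\eps|$. This is \cite[Theorem 1.1]{DYY}. The precise form of their result, \cite[Theorem 2.3]{DYY}, is a weighted energy estimate for a class of data, and it is Corollary \ref{c1} below. Condition \eqref{range} also allows $\lambda=\eps^b$ with $\frac12<b<\frac35$. Taking $\delta=k_0^{-1}\eps^{2b-1}$ then gives the rate $\eps^{2b-1}|\ln\eps|$.

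No lemma of \cite{DYY} is used. Apart from textbook analysis, we quote only the two classical facts \eqref{guo} about the linearized Landau operator.

Section \ref{s2} contains the notation, the main theorem and the ideas of the proof. Sections \ref{s3} and \ref{s4} set up the perturbation equations and bound their remainders. The energy estimates are in Sections \ref{s5}--\ref{s7}, and Section \ref{s8} completes the proof. Local solutions are constructed in the appendix.

\section{Main results}\label{s2}

From now on time and length are measured in units of $\eps$. Then \eqref{vpl} becomes
\begin{equation}\label{vpl1}
F_t+v_1F_x-\phi_x\pa_{v_1}F=Q(F,F),\qquad-\Lambda^2\phi_{xx}=\rho-\re(\phi),\qquad\Lambda=\lambda/\eps,
\end{equation}
and the smoothing length becomes $L=\delta/\eps$.

\subsection{Assumption on $\re$}
As in \cite{DL,DYY}, we assume:
\begin{itemize}
\item[$(\cA)$] $\re$ is smooth and positive on an open interval containing $0$, with $\re(0)=1$, $\re'>0$ and $\re\re''\le(\re')^2$.
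\end{itemize}
The last condition says that $\re'/\re$ is nonincreasing. We put $\kappa=\re'(0)$.

\subsection{Macro-micro decomposition}
Let $m=\sqrt\mu$ and
\[
\Gamma(g_1,g_2)=m^{-1}Q(mg_1,mg_2),\qquad\cL g=\Gamma(m,g)+\Gamma(g,m),\qquad\cM(U)=M_U/m .
\]
The operator $\cL$ is symmetric, and its kernel is spanned by $m$, $vm$, $|v|^2m$. Let $\mathbf P$ be the orthogonal projection of $L^2_v$ onto this kernel. We call $g$ \emph{microscopic} if $\mathbf Pg=0$.

Following \cite{LY,LYY}, let $U(t,x)$ be the state for which $M_U$ has the mass, momentum and energy of $F$. Then $F/m=\cM(U)+g$ with $g$ microscopic, and the moments of \eqref{vpl1} give
\begin{equation}\label{fluid}
U_t+\sA(U)U_x+\phi_x\se=-\sY(U)g_x .
\end{equation}
Here $e_1=(1,0,0)$, $\se=(0,e_1,0)$ and, for $V=(V_\rho,V_u,V_\theta)\in\R^5$,
\begin{align*}
\sA(U)V&=u_1V+\big(\rho V_{u_1},\ (\tfrac\theta\rho V_\rho+V_\theta)e_1,\ \tfrac23\theta V_{u_1}\big),\\
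\sY(U)g&=\frac1\rho\int v_1\big(0,\ v-u,\ \tfrac13|v-u|^2\big)mg\,dv .
\end{align*}
With $\sS(U)=\operatorname{diag}(\theta/\rho,\rho I_3,3\rho/2\theta)$, the matrix $\sS\sA$ is symmetric. Define
\begin{align}
\cK(U)V&=v_1\cM'(U)V-\cM'(U)\sA(U)V\notag\\
&=\cM(U)\Big\{\xi_1\,\xi\cdot V_u-\frac{|\xi|^2}3V_{u_1}+\frac{\xi_1(|\xi|^2-5)}{2\sqrt\theta}V_\theta\Big\},\qquad\xi=\frac{v-u}{\sqrt\theta}.\label{K}
\end{align}
This function is microscopic. Let $\cB(U)V$ be the microscopic solution $B$ of
\begin{equation}\label{B}
\Gamma(\cM(U),B)+\Gamma(B,\cM(U))=\cK(U)V ;
\end{equation}
see Lemma \ref{lB}. A subscript $\circ$ denotes the value at $U_\circ$. The formulas above show that
\begin{equation}\label{dual}
\sS_\circ V\cdot\sY_\circ g=\int g\,\cK_\circ V\,dv\quad\text{for microscopic }g,\qquad\int|\cK_\circ V|^2dv\approx|V_u|^2+V_\theta^2 .
\end{equation}

\subsection{Quasineutral Euler system and rarefaction waves}
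The $3$-rarefaction curve through $U_-$ is given by $u_2=u_3=0$ and
\[
\theta=\theta_-\Big(\frac\rho{\rho_-}\Big)^{2/3},\qquad\rho=\re(\phi),\qquad\frac{du_1}{d\rho}=\frac{c_s}\rho,\qquad c_s^2=\frac53\theta+\frac{\re}{\re'}(\phi).
\]
By $(\cA)$, the sound speed $c_s$ increases with $\rho$. Hence $\omega=u_1+c_s$ is a smooth increasing parameter on the curve, and we write $(U,\phi)=\mathcal U(\omega)$. Let $U_+$ lie on the curve, with $\omega_+>\omega_-$. The rarefaction wave is $(U^R,\phi^R)=\mathcal U(\omega^R)$, where $\omega^R(x/t)$ is the point of $[\omega_-,\omega_+]$ nearest to $x/t$.

As in \cite{MN,Xin}, the smoothed wave is $(\bar U,\bar\phi)=\mathcal U(\bar\omega)$, where
\[
\bar\omega_t+\bar\omega\bar\omega_x=0,\qquad\bar\omega(0,x)=\omega_0(x):=\frac{\omega_++\omega_-}2+\frac{\omega_+-\omega_-}2\tanh\frac xL .
\]
It satisfies $\bar U_t+\sA(\bar U)\bar U_x+\bar\phi_x\se=0$ and $\bar\rho=\re(\bar\phi)$. The perturbation $(\tU,\psi,f)$ is defined by
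\[
\tU=U-\bar U,\qquad\psi=\phi-\bar\phi,\qquad F/m=\cM(U)+\bar g+f,\qquad\bar g=\cB(U)\bar U_x .
\]
Both $\bar g$ and $f$ are microscopic.

\subsection{Notation, weight and norm}
The inner product and norm of $L^2_v$ are $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$. Those of $L^2_x$ or $L^2_{x,v}$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Let $\jv=(1+|v|^2)^{1/2}$, $\sigma=\Phi*\mu$, and
\[
[g]=\big(\sigma\nabla_vg\cdot\nabla_vg+\jv^{-1}g^2\big)^{1/2},\qquad|g|_\sigma=\big|[g]\big|_2,\qquad|g|_-=|\jv^{-2}g|_2 .
\]
The norm dual to $|\cdot|_\sigma$ is $|\cdot|_{\sigma'}$, and $\|\cdot\|_\sigma,\|\cdot\|_{\sigma'},\|\cdot\|_-$ are the corresponding $L^2_x$ norms. We use the following results of \cite{DeL} and \cite[Section 2]{G02}:
\begin{equation}\label{guo}
\sigma(v)\zeta\cdot\zeta\approx\jv^{-3}(|\zeta|^2+|v\times\zeta|^2)\quad(\zeta\in\R^3),\qquad-\langle\cL g,g\rangle\ge c\,|(I-\mathbf P)g|_\sigma^2 .
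\end{equation}
The norm in \cite{G02,DYY} has $\frac14\sigma v\cdot v$ in place of $\jv^{-1}$, and \cite{G02} shows that the two are equivalent. In particular
\[
|g|_-+|\nabla_vg|_-\ls|g|_\sigma,\qquad|g|_{\sigma'}\le|\jv^{1/2}g|_2 .
\]

Fix $l\ge2$, and let $h\in(0,1]$ and $k>0$ be parameters. For $\gamma=(\alpha,\beta)\in\mathbb N\times\mathbb N^3$ put $\pa^\gamma=\pa_x^\alpha\pa_v^\beta$. Let $h_\gamma=1$ if $\alpha=0$ and $h_\gamma=h^{-1}$ if $\alpha\ge1$. The weights are those of \cite{DYY}:
\begin{gather*}
w_j=\jv^{2(l-j)}e^{q\jv},\quad w_\gamma=w_{|\gamma|},\qquad q(t)=q_1-q_2\int_0^tq_3,\quad q_1=k^{1/24},\quad q_2=k^{-1/12},\\
q_3=\|\phi_t\|_{L^\infty}^2+\|\phi_x\|_{L^\infty}^2+h^{-1}\|\phi_{xx}\|^2+h^{-3}\|\phi_{xxx}\|^2 .
\end{gather*}
We also use the Hilbert norms
\[
\|X\|_{1,h}^2=\|X\|^2+h^{-2}\|X_x\|^2,\qquad\|X\|_{2,h}^2=\|X\|_{1,h}^2+h^{-2}\|X_{xx}\|^2 .
\]
Note that $\|X\|_{L^\infty}^2\le h\|X\|_{1,h}^2$ and $\|X_x\|_{1,h}\le\|X\|_{2,h}$. The energy, the dissipation and the functional in the quartic dissipation are
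\begin{align*}
E&=\|(\tU,\psi,\Lambda\psi_x)\|_{2,h}^2+\sum_{|\gamma|\le2}h_\gamma^2\|w_\gamma\pa^\gamma f\|^2,\\
D&=\|(\tU_x,\psi_x,\Lambda\psi_{xx})\|_{1,h}^2+\sum_{|\gamma|\le2}h_\gamma^2\|w_\gamma\pa^\gamma f\|_\sigma^2,\qquad
\cH=\sum_{|\gamma|\le2}h_\gamma^2\|\jv^{1/2}w_\gamma\pa^\gamma f\|^2 .
\end{align*}

For a constant exponent $q$, let $X_N$ and $Y_N$ be the spaces with squared norms $\sum_{|\gamma|\le N}\|w_\gamma\pa^\gamma g\|^2$ and $\sum_{|\gamma|\le N}\|w_\gamma\pa^\gamma g\|_\sigma^2$. A \emph{solution} on $[0,T]$ is a pair satisfying \eqref{vpl1} with $\psi\in C([0,T];H^2)$ and with $F/m-\cM(\bar U)\in C([0,T];X_2)\cap L^2(0,T;Y_2)$ for $q=0$. Constants $c$, $C$, and those implied by $\ls$, $\approx$ and $O(\cdot)$, depend only on $\re$ and $l$.

\subsection{Main theorem}

\begin{theorem}\label{t2}
Assume $(\cA)$ and $l\ge2$. There are $\eta_0,k_0,C_0>0$ with the following property. Let $|U_\pm-U_\circ|\le\eta_0$, $0<k\le k_0$, and
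\begin{equation}\label{hyp}
0<h\le1,\qquad L^{-1}\le kh^2,\qquad1\le\Lambda^2\le kL .
\end{equation}
If $F_0\ge0$ and $E(0)\le k^{1/3}h$, then \eqref{vpl1} has a unique global solution with data $F_0$. It satisfies $F\ge0$, $q\ge q_1/2$ and
\begin{equation}\label{main}
\sup_{t\ge0}E+\int_0^\infty(D+q_2q_3\cH)\,dt\le C_0\big(E(0)+L^{-1/2}\big).
\end{equation}
The solution is classical if $F_0/m-\cM(\bar U(0))\in X_5$ with $q=q_1$.
\end{theorem}

To compare with \cite{DYY}, let $h=\eps^{1-a}$. Their variables are $(\tau,y)=h(t,x)$, so that
\[
\|\pa_y^\alpha g\|_{L^2_y}^2=h^{1-2\alpha}\|\pa_x^\alpha g\|^2,\qquad\eps^{2b-2a}=h^2\Lambda^2 .
\]
Their temperature is $\frac32\theta$ and their correction $\overline G$ is $m\bar g$. Their $f$ and $q$ are ours, and their $q_3\,d\tau$ is our $q_3\,dt$. Their three functionals therefore satisfy
\[
hE\le\cE_{2,l,q}\le\tfrac94hE,\qquad\cD_{2,l,q}\,d\tau\approx hD\,dt,\qquad\cH_{2,l,q}=h\cH .
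\]

\begin{corollary}[{\cite[Theorem 2.3]{DYY}}]\label{c1}
Let $|U_\pm-U_\circ|\le\eta_0$, let $k$ be small, and let $0<\eps\le1$. Assume \eqref{ab}, $F_0\ge0$ and $\cE_{2,l,q}(0)\le k^{1/3}\eps^{2/3}$. Then there is a unique global solution, $F\ge0$, and, in the notation of \cite{DYY},
\[
\sup_{\tau\ge0}\cE_{2,l,q}+\int_0^\infty(\cD_{2,l,q}+q_2q_3\cH_{2,l,q})\,d\tau\le k^{\frac16}\eps^{\frac65-\frac45a}.
\]
In the original variables, the left side of \eqref{rate} is at most $C_{\ell,k}\,\eps^{\frac35-\frac25a}|\ln\eps|$ for $t\ge\ell>0$ and $\eps\le\frac12$.
\end{corollary}

\begin{remark}
The three restrictions $a\ge\frac23$, $b\le1$ and $a\ge4-5b$ are exactly the inequalities $L^{-1}\le kh^2$, $\Lambda\ge1$ and $\Lambda^2\le kL$ in \eqref{hyp}. The reflection $(x,v_1)\to(-x,-v_1)$ gives the same results for $1$-rarefaction waves.
\end{remark}

\subsection{Other relevant literature}
Vanishing dissipation limits to rarefaction waves go back to Xin \cite{Xin}. They were extended to the Boltzmann equation by Xin and Zeng \cite{XZ} and to the Landau equation in \cite{DYY21}. For fixed $\eps$ and $\lambda$, the stability of rarefaction waves was studied in \cite{LYYZ} for the Boltzmann equation, in \cite{DL} for the ionic Vlasov-Poisson-Boltzmann system, and in \cite{DY} for the two-species VPL system.

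Two recent papers treat related limits on bounded time intervals. Wang, Xu, Yang and Zhong \cite{WXYZ} consider the Vlasov-Maxwell-Landau system, through a viscous reformulation as in \cite{DYY}. Wang and Yu \cite{WY} prove the quasineutral limit of the Euler-Poisson system near smooth expanding waves. We know of no other proof of the theorem of \cite{DYY}.

\subsection{Ideas of the proof}
The proof in \cite{DYY} inverts the linearized collision operator in the microscopic equation and substitutes the result into the conservation laws. It then estimates a Navier-Stokes-Poisson system whose sources contain this inverse applied to the unknown. Four changes shorten the argument.

\emph{Cancellation replaces viscosity.} We keep the first order system \eqref{fluid}. By \eqref{dual}, the coupling term in its energy estimate is, to leading order, the opposite of the one in the estimate for $f$. Adding the two estimates gives the dissipation of $f$. The dissipation of $\tU_x$ then comes from one bilinear functional. The inverse collision operator appears only in the given function $\cB$.

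\emph{Coefficients are frozen.} In our units the equations contain no power of $\eps$. All coefficients can be replaced by their values at $U_\circ$, except in the fluid estimates of order zero and one. The errors are bounded once, in Lemmas \ref{lfl} and \ref{lkin}.

\emph{The potential needs no expansion.} At order zero the electron terms satisfy an exact identity, in which $(\cA)$ gives a sign. At top order, $\Lambda\ge1$ lets us replace the Poisson equation by a fixed Fourier multiplier.

\emph{One weighted estimate suffices.} The sources are measured in the norm dual to the dissipation, so all derivatives can be treated together.

Several ingredients are borrowed. The correction $\bar g$ comes from \cite{LYYZ}, and its use with the unknown $f$ from \cite{DY}. The relative entropy computation follows \cite{KMN}, and its electron part is a form of the modulated energy in \cite{HK}. The cancellation is the familiar one for relaxation systems with an entropy \cite{Yong}, and compensating functionals are due to Kawashima \cite{K}. The factor $e^\phi$ and the hierarchy of weights are Guo's \cite{G12}. The norms, the decreasing exponent $q(t)$, and the use of $\pa_x^2F$ as the top order unknown are taken from \cite{DYY}. Lemmas \ref{lprof}--\ref{lB} are versions of known estimates \cite{Xin,SG,G12,DY}; we include short proofs.

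\section{A priori assumption}\label{s3}

\subsection{Reformulation of equations}
Put
\[
\sd=\pa_{v_1}-\tfrac12v_1,\qquad\cT=\pa_t+v_1\pa_x-\phi_x\sd,\qquad\cA=\kappa-\Lambda^2\pa_x^2 .
\]
The kinetic equation is $\cT(F/m)=\Gamma(F/m,F/m)$. Write $F/m=m+\hat g+f$, where $\hat g=\cM(U)-m+\bar g$. Since $\Gamma(\cM,\cM)=0$, \eqref{B} gives
\begin{equation}\label{eF}
\cT(F/m)=\cL f+\cN+\cK(U)\bar U_x+\Gamma(\bar g,\bar g),\qquad\cN=\Gamma(\hat g+f,f)+\Gamma(f,\hat g).
\end{equation}
By \eqref{fluid}, \eqref{K} and $-\sd\cM=\cM'\se$, we have $\cT\cM(U)=\cK(U)U_x-\cM'(U)\sY(U)(f+\bar g)_x$. Hence the perturbation solves
\begin{gather}
\cT f=\cL f+\cN-\cK(U)\tU_x+\cM'(U)\sY(U)(f+\bar g)_x-\cT\bar g+\Gamma(\bar g,\bar g),\label{ef}\\
\tU_t+\sA(U)\tU_x+\psi_x\se=-(\sA(U)-\sA(\bar U))\bar U_x-\sY(U)(f+\bar g)_x,\label{eU}\\
\cA\psi=\tr+\{\kappa\psi-\re(\bar\phi+\psi)+\re(\bar\phi)\}+\Lambda^2\bar\phi_{xx}.\label{epsi}
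\end{gather}
We estimate the functions
\[
f_\gamma=\pa^\gamma f\quad(|\gamma|\le2,\ \alpha\le1),\qquad f_{(2,0)}=f_\sharp:=\pa_x^2F/m .
\]
Let $\cH^\sharp$ be $\cH$ with $f_\sharp$ in place of $f_{xx}$.

\subsection{A priori assumption}
Let $\eta>0$ be a small constant, to be fixed in Section \ref{s8}. No implied constant depends on it. Take $\eta_0$ and $k_0$ so small that $|(\bar U-U_\circ,\bar\phi)|\le\eta$, $\omega_+-\omega_-\le1$ and $k^{1/24}\le\eta$. In Sections \ref{s4}--\ref{s7} we consider a solution on $[0,T]$, obtained from Proposition \ref{ploc}, such that
\begin{equation}\label{apriori}
\sup_{[0,T]}E+\int_0^TD\,dt\le k^{1/6}h,\qquad q\ge q_1/2 .
\end{equation}
Together with \eqref{hyp}, this implies
\begin{equation}\label{small}
E\le\eta^2h,\qquad L^{-1}\le\eta^2h^2,\qquad1\le\Lambda^2\le\eta L,\qquad q_2\ge\eta^{-2},\qquad0\le q\le1 .
\end{equation}
Errors will be measured by
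\[
\nu=\frac1{L+t},\qquad\Delta^2=D+\frac{\nu^2}h,\qquad\cD=\Delta^2+|q'|\cH^\sharp .
\]
The unweighted dissipation of $f$ is $\Delta_0^2=\|f\|_\sigma^2+h^{-2}\|f_x\|_\sigma^2+h^{-2}\|f_{xx}\|_\sigma^2$.

\section{Basic estimates}\label{s4}

\subsection{Properties of the rarefaction wave}

\begin{lemma}\label{lprof}
We have $\bar u_{1x}>0$. For $1\le p\le\infty$ and each $j\ge2$,
\begin{gather*}
\|\pa_{t,x}(\bar U,\bar\phi)\|_{L^p}\ls\nu^{1-1/p},\qquad\|\pa_{t,x}^j(\bar U,\bar\phi)\|_{L^p}\le C_jL^{1-j+1/p}\nu,\\
\|(\bar U,\bar\phi)-(U^R,\phi^R)\|_{L^\infty}\ls\frac Lt\ln\Big(2+\frac tL\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $x=x_0+t\omega_0(x_0)$, $s=\omega_0'(x_0)$, $J=1+ts$ and $\varpi=\omega_+-\omega_-$. Then $\pa_x=J^{-1}\pa_{x_0}$. Since $s\le1/L$, we have $0<\bar\omega_x=s/J\le\nu$. Also $\|\bar\omega_x\|_{L^1}=\varpi\le1$.

From $\bar\omega_{xx}=s'/J^3$ and $|s^{(i)}|\le C_iL^{-i}s$ we get $|\pa_x^j\bar\omega|\le C_jL^{1-j}sJ^{-3}$ for $j\ge2$. Now $sJ^{-3}\le\nu$, and because $s\approx\varpi L^{-1}e^{-2|x_0|/L}$,
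\[
\int sJ^{-3}dx=\int sJ^{-2}dx_0\ls\int_0^1\frac{\varpi\,dr}{(1+t\varpi r/L)^2}\le L\nu .
\]
Interpolation, the chain rule and $\bar\omega_t=-\bar\omega\bar\omega_x$ give the derivative bounds.

Finally, $x/t=\bar\omega+x_0/t$, so $|\bar\omega-\omega^R|\le\min\{|x_0|/t,\ e^{-2|x_0|/L}\}$. Use the first bound if $|x_0|\le L\ln(2+t/L)$ and the second otherwise.
\end{proof}

\subsection{Properties of $\cL$ and $\Gamma$}
Put $\sJ(g_1,g_2)=g_1(v_*)\nabla g_2(v)-g_2(v)\nabla g_1(v_*)$. For any $v$-derivative $n$ of $m$, define $\Gamma_n$ by
\[
\langle\Gamma_n(g_1,g_2),g_3\rangle=-\iint\Phi(v-v_*)\,\sJ(g_1,g_2)\cdot\sJ(n,g_3)\,dv_*dv .
\]
Since $\Phi(z)z=0$, we have $\Gamma=\Gamma_m$. The form is invariant under simultaneous translation of its four functions, so
\begin{equation}\label{leib}
\pa_{v_i}\Gamma_n(g_1,g_2)=\Gamma_{\pa_{v_i}n}(g_1,g_2)+\Gamma_n(\pa_{v_i}g_1,g_2)+\Gamma_n(g_1,\pa_{v_i}g_2).
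\end{equation}

Call a positive radial weight $w$ \emph{admissible} if $w(0)\approx1$ and $|\nabla\ln w|\le C+|v|/4$. The weights $1$ and $w_j$ are admissible. For admissible $w$, \eqref{guo} gives $[wg]\approx w[g]$. Since $\jv^{1/2}w_j=\jv^{-3/2}w_{j-1}$, it also gives
\begin{equation}\label{hier}
|\jv^{1/2}w_j\nabla_vg|_2+|\jv^{3/2}w_jg|_2\ls|w_{j-1}g|_\sigma,\qquad\text{hence}\qquad|w_j\sd g|_{\sigma'}\ls|w_{j-1}g|_\sigma .
\end{equation}

\begin{lemma}\label{lcol}
For admissible $w$,
\begin{gather}
|w\Gamma_n(g_1,g_2)|_{\sigma'}\le C_n|g_1|_-|wg_2|_\sigma,\label{tri}\\
-\langle\Gamma(m,g),w^2g\rangle\ge c|wg|_\sigma^2-C|g|_-^2 .\label{coer}
\end{gather}
The bound \eqref{coer} also holds with $\cL g$ in place of $\Gamma(m,g)$. If $w\ge1$, then
\begin{equation}\label{comm}
|w(\pa_v^\beta\cL g-\cL\pa_v^\beta g)|_{\sigma'}\le C_\beta\sum_{|\beta'|<|\beta|}|w\pa_v^{\beta'}g|_\sigma .
\end{equation}
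\end{lemma}

\begin{proof}
Let $z=v-v_*$ and $m_*=m(v_*)$. We have $\Phi(z)\zeta\cdot\zeta=|z\times\zeta|^2/|z|^3$. If $|z|\ge1$, then $|z\times\zeta|\le|v\times\zeta|+|v_*||\zeta|$ and $\jv\ls\langle v_*\rangle|z|$. If $|z|\le1$, then $|z\times\zeta|\le|z||\zeta|$ and $\jv\ls\langle v_*\rangle$. Thus, as quadratic forms,
\begin{equation}\label{Phi}
\Phi(z)\ls\langle v_*\rangle^5(1+|z|^{-1})\,\sigma(v).
\end{equation}
Put $\varphi=wg_3$ and $\sJ=\sJ(n,\varphi)$. An integration by parts in $v_*$ gives
\[
-\langle\Gamma_n(g_1,g_2),\varphi\rangle=\iint g_1(v_*)\Big\{\Phi\nabla g_2\cdot\sJ+g_2\,\Phi:\nabla_{v_*}\sJ+2g_2\frac z{|z|^3}\cdot\sJ\Big\}\,dv_*dv .
\]
By \eqref{Phi}, the Cauchy-Schwarz inequality for the form $\Phi$, and $\sigma\ls\jv^{-1}I$, the first two terms in braces are bounded by $Cm_*^{1/2}(1+|z|^{-1})[wg_2][g_3]$. So is the third where $|z|\ge1$, since $|\sJ|\ls m_*^{3/4}\jv^{3/2}w[g_3]$. These terms obey \eqref{tri}, because
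\[
\sup_v\int m_*^{1/2}(1+|z|^{-1})|g_1(v_*)|\,dv_*\ls|g_1|_- .
\]
Where $|z|\le1$, the third term is at most $Cm_*^{1/2}|z|^{-2}|G|[g_3]$, with $G=\jv^{-3/2}wg_2$. By the Cauchy-Schwarz and Hardy inequalities, its contribution is at most
\[
C\Big(\iint m_*g_1(v_*)^2\frac{G(v)^2}{|z|^2}\Big)^{1/2}\Big(\iint_{|z|\le1}\frac{[g_3]^2}{|z|^2}\Big)^{1/2}\ls|g_1|_-|\nabla G|_2|g_3|_\sigma .
\]
As $|\nabla G|_2\ls|wg_2|_\sigma$, this proves \eqref{tri}.

Next let $G=wg$ and $\zeta=\nabla\ln w$. We have $\nabla\cdot(\sigma v)=-\pa_i\pa_j\Phi_{ij}*\mu=8\pi\mu$, so
\begin{align*}
-\langle\Gamma(m,g),w^2g\rangle&=\int\sigma\big(\nabla G+\tfrac v2G-\zeta G\big)\cdot\big(\nabla G+\tfrac v2G+\zeta G\big)\\
&=\int\sigma\nabla G\cdot\nabla G+\big(\tfrac14\sigma v\cdot v-\sigma\zeta\cdot\zeta-4\pi\mu\big)G^2 .
\end{align*}
Since $\zeta$ is parallel to $v$ and $|\zeta|\le C+|v|/4$, the last coefficient exceeds $c\jv^{-1}$ outside a fixed ball. This proves \eqref{coer}. The statements about $\cL$ follow from \eqref{tri} and \eqref{leib}, since $|w\pa_v^\beta m|_\sigma\le C_\beta$.
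\end{proof}

Let $\cG$ be the space with norm $|g|_\cG=\max_{|\beta|\le4}\sup_ve^{|v|^2/20}|\pa_v^\beta g|$.

\begin{lemma}\label{lB}
For $U$ near $U_\circ$, the functions $\cM,\cK,\cB,v_1\cB,\sd\cB$ and $\Gamma(\cB,\cB)$ are smooth in $U$ with values in $\cG$.
\end{lemma}

\begin{proof}
By \eqref{guo}, \eqref{tri} and the Lax-Milgram lemma, $\cL B=\cK_\circ V$ has a unique microscopic solution with $|B|_\sigma<\infty$. The estimates of Lemma \ref{lcol} with $w=1$, applied to difference quotients, give $|\pa_v^\beta B|_\sigma<\infty$ for all $\beta$.

Now use \eqref{coer} and \eqref{comm} with $w=\exp(\min\{|v|,R\}^2/8)$, and let $R\to\infty$. By induction on $|\beta|$, we get $|e^{|v|^2/8}\pa_v^\beta B|_\sigma<\infty$. Sobolev's inequality gives $|\pa_v^\beta B|\le C_\beta e^{-|v|^2/9}|V|$.

A change of variables in \eqref{B} shows that $\cB(U)V=m(v)^{-1}(m\,\cB_\circ V')(\xi)$, where $V'=(0,V_u,V_\theta/\sqrt\theta)$. Hence every derivative of $\cB$ in $(U,v)$ is bounded by a multiple of $e^{-|v|^2/10}$ for $U$ near $U_\circ$. The same is clear for $\cM$ and $\cK$. For $\Gamma(\cB,\cB)$ use $Q(F_1,F_2)=(\Phi*F_1):\nabla^2F_2+8\pi F_1F_2$.
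\end{proof}

\subsection{The Poisson equation}
The Fourier multipliers $\cA^{-1}$ and $\Lambda\pa_x\cA^{-1}$ are bounded on $L^2$ uniformly in $\Lambda$. So is $\pa_x\cA^{-1}$, because $\Lambda\ge1$. The next lemma uses \eqref{hyp} but not \eqref{apriori}.

\begin{lemma}\label{lpoi}
If $\|\tr\|_{2,h}$ is small, then \eqref{epsi} has a unique solution $\psi\in H^2$, and
\[
\|(\psi,\Lambda\psi_x)\|_{2,h}\ls\|\tr\|_{2,h}+L^{-1/2}.
\]
\end{lemma}

\begin{proof}
The norm $\|\cdot\|_{2,h}$ is an algebra norm, uniformly in $h$. Also $\|\bar\phi\|_{L^\infty}+h^{-1}\|\bar\phi_x\|_{H^1}\ls\eta$. So the term in braces in \eqref{epsi}, which vanishes at $\psi=0$, has Lipschitz constant $O(\eta+r)$ on the ball of small radius $r$. Since $\Lambda^2\|\bar\phi_{xx}\|_{2,h}\ls L^{-1/2}$, the contraction principle gives the solution and the bound. Uniqueness follows from $\re'>0$ by testing the difference of two equations with the difference of the solutions.
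\end{proof}

\subsection{Estimates on remainders}
By \eqref{small} and Lemma \ref{lprof},
\begin{equation}\label{size}
\begin{gathered}
\|(U-U_\circ,\phi)\|_{L^\infty}\ls\eta,\qquad\|(U_x,\bar U_x)\|_{H^1}+\|\phi_x\|_{H^2}\ls\eta h,\\
\|U_{xx}\|+\|\phi_{xx}\|_{H^1}+\|f_x\|_\sigma+\|f_{xx}\|_\sigma\ls h\Delta .
\end{gathered}
\end{equation}
So a smooth function of $(U,\bar U,\phi,\bar\phi)$ is a bounded multiplier for $\|\cdot\|_{1,h}$ and for $H^1$. Its multiplier norm is $O(\eta)$ if it vanishes at $(U_\circ,U_\circ,0,0)$. We write
\[
r=\cO\quad\text{if }\|r\|_{1,h}\ls\eta\Delta,\qquad\qquad r=\cO_h\quad\text{if }\|r\|_{H^1}\ls\eta h\Delta .
\]
The second property implies the first. We use the same notation for finite sums of such functions multiplied by smooth $\cG$-valued functions of $U$.

The following terms are $\cO_h$:
\begin{equation}\label{Oh}
(\tU,\psi)\,\pa_{t,x}(\bar U,\bar\phi),\qquad\pa_{t,x}^2\bar U,\qquad\Lambda^2\pa_{t,x}^3\bar\phi,\qquad(U_x,\bar U_x,\phi_x)\,X ,
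\end{equation}
where $\|X\|_{H^1}\ls\Delta$ or $\|X\|_{W^{1,\infty}}\ls\Delta$. Indeed, the first has $H^1$ norm $O(E^{1/2}\nu)$ and the next two have $H^1$ norm $O(L^{-1/2}\nu)$, while $\nu\le h^{1/2}\Delta$. For the last, use \eqref{size}. In particular $\bar g_x=\cO_h$.

\begin{lemma}\label{lfl}
We have
\begin{gather}
\tU_t+\sA_\circ\tU_x+\psi_x\se+\sY_\circ f_x=\cO,\qquad\psi_x=\cA^{-1}(\tr_x+\cO),\label{lin}\\
\|(\tU_t,\psi_t)\|_{1,h}\ls\Delta,\qquad\|\pa_{t,x}(U,\phi)\|_{L^\infty}\ls h^{1/2}\Delta .\label{time}
\end{gather}
\end{lemma}

\begin{proof}
The first formula is \eqref{eU} with frozen coefficients, and it bounds $\tU_t$. For $\pa=\pa_t$ or $\pa_x$, \eqref{epsi} and \eqref{Oh} give
\[
\cA\pa\psi=\pa\tr+(\kappa-\re'(\phi))\pa\psi+\cO_h .
\]
The coefficient of $\pa\psi$ on the right is a multiplier of norm $O(\eta)$. This gives the formula for $\psi_x$ and the bound for $\psi_t$. The last estimate follows from $\|X\|_{L^\infty}\le h^{1/2}\|X\|_{1,h}$ and $\nu\le h^{1/2}\Delta$.
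\end{proof}

Expanding $f_\sharp=f_{xx}+\hat g_{xx}$ and using \eqref{size}, we find
\begin{equation}\label{sharp}
f_\sharp=f_{xx}+\cM_\circ'\tU_{xx}+r_\sharp,\qquad\|r_\sharp\|_{L^2_x\cG}\ls\eta(\|\tU_{xx}\|+h\|\tU_x\|+h\nu).
\end{equation}
The last bound is $O(\eta h\Delta)$, and it is also $O(\eta h(\|\tU\|_{2,h}+L^{-1}))$. Note that $\cM_\circ'\tU_{xx}\in\ker\cL$. In particular $h_\gamma\|w_\gamma f_\gamma\|_\sigma\ls\Delta$ for all $|\gamma|\le2$.

\begin{lemma}\label{lkin}
For $|\gamma|\le2$ there are $R_\gamma$ with $h_\gamma\|w_\gamma R_\gamma\|_{\sigma'}\ls\eta\Delta$ such that
\begin{align}
\cT f_\gamma&=\pa^\gamma\big(\cL f-\cK_\circ\tU_x+\cM_\circ'\sY_\circ f_x\big)-\beta_1\pa_x^{\alpha+1}\pa_v^{\beta-e_1}f+R_\gamma\qquad(\alpha\le1),\label{kin1}\\
\cT f_\sharp&=\cL f_\sharp-(\pa_x\cA^{-1}\rho_{xx})\,v_1m+R_{(2,0)}.\label{kin2}
\end{align}
\end{lemma}

\begin{proof}
We first treat $\pa^\gamma\cN$ and the commutator $\pa^\gamma(\phi_x\sd f)-\phi_x\sd\pa^\gamma f$, for all $|\gamma|\le2$. By \eqref{leib}, \eqref{tri} and \eqref{hier}, their norm $|w_\gamma\cdot|_{\sigma'}$ is bounded by a sum of products
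\[
\mathsf a(x)\,|w_j\pa^{\gamma''}f|_\sigma,\qquad\mathsf a=|\pa^{\gamma'}f|_2+|\pa_x^{\alpha'}\hat g|_\cG+|\pa_x^{\alpha'}\phi_x| .
\]
Here $\gamma'+\gamma''\le\gamma$, $\alpha'+\alpha''=\alpha$ and $j\ge\max\{|\gamma''|,|\gamma|-1\}$. Note that $h_\gamma\le h_{\gamma'}h_{\gamma''}$.
\begin{itemize}
\item If $|\gamma'|\le1$, then $h_{\gamma'}\|\mathsf a\|_{L^\infty}\ls\eta$, by \eqref{size} and Sobolev's inequality in $x$. The second factor, multiplied by $h_{\gamma''}$, is $O(\Delta)$ in $L^2_x$.
\item If $|\gamma'|=2$, then $h_{\gamma'}\mathsf a$ is $O(\eta)$ in $L^2_x+L^\infty_x$. Now $\gamma''=0$ and $j\ge1$, so the second factor is $O(\Delta)$ in $L^2_x\cap L^\infty_x$.
\end{itemize}
So these terms may be put into $R_\gamma$.

By \eqref{Oh} and \eqref{time}, $\cT\bar g$ and $\Gamma(\bar g,\bar g)$ are $\cO_h$. Freezing coefficients in \eqref{ef} gives
\[
\cT f=\cL f+\cN-\cK_\circ\tU_x+\cM_\circ'\sY_\circ f_x+\cO .
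\]
Applying $\pa^\gamma$ with $\alpha\le1$ yields \eqref{kin1}.

For \eqref{kin2}, apply $\pa_x^2$ to \eqref{eF}. Apart from the terms already treated, $\cT f_\sharp$ equals
\[
\cL f_{xx}+\pa_x^2\big(\cK(U)\bar U_x+\Gamma(\bar g,\bar g)\big)+\phi_{xxx}\sd\hat g+2\phi_{xx}\sd\hat g_x-\phi_{xxx}v_1m .
\]
By \eqref{sharp}, the first term is $\cL f_\sharp-\cL r_\sharp$. By \eqref{tri}, \eqref{size} and \eqref{Oh}, $\cL r_\sharp$ and the three middle terms are $O(\eta h\Delta)$ in the norm $\|w_2\cdot\|_{\sigma'}$. Finally, \eqref{lin} and the boundedness of $\pa_x\cA^{-1}$ give $\|\phi_{xxx}-\pa_x\cA^{-1}\rho_{xx}\|\ls\eta h\Delta$.
\end{proof}

The factor $e^\phi$ removes the term $\frac12v_1\phi_x$ in $\cT$. For a weight $w(t,v)$, integration by parts gives
\begin{equation}\label{ident}
(\cT g,e^\phi w^2g)=\frac12\ddt\|e^{\phi/2}wg\|^2-\frac12\iint e^\phi g^2\big(\pa_tw^2+\phi_tw^2-\phi_x\pa_{v_1}w^2\big).
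\end{equation}
The appendix justifies this at our level of regularity.

\begin{lemma}\label{ltr}
For $|\gamma|\le2$ and $w\in\{1,w_\gamma\}$,
\[
h_\gamma^2(\cT f_\gamma,e^\phi w^2f_\gamma)\ge\frac{h_\gamma^2}2\ddt\|e^{\phi/2}wf_\gamma\|^2-C\eta\cD .
\]
If $w=w_\gamma$, the term $\frac12|q'|h_\gamma^2\|\jv^{1/2}w_\gamma f_\gamma\|^2$ may be added on the right.
\end{lemma}

\begin{proof}
We have $\pa_tw_\gamma^2=-2|q'|\jv w_\gamma^2$ and $|\nabla w|\ls w\le w_\gamma$. Also $\|\pa_{t,x}\phi\|_{L^\infty}\ls q_3^{1/2}\le\eta|q'|^{1/2}$. So the last two terms in \eqref{ident}, multiplied by $h_\gamma^2$, are at most
\[
C\eta\,h_\gamma\|\jv^{-1/2}w_\gamma f_\gamma\|\cdot|q'|^{1/2}h_\gamma\|\jv^{1/2}w_\gamma f_\gamma\|\ls\eta\cD .\qedhere
\]
\end{proof}

\section{Zeroth order energy estimates}\label{s5}

\subsection{Estimates on the fluid part}
Let $\sD=\pa_t+u_1\pa_x$ and $\bar\sD=\pa_t+\bar u_1\pa_x$.

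\begin{lemma}\label{l0}
There is a functional $\cF_0\approx\|(\tU,\psi,\Lambda\psi_x)\|^2$ such that
\[
\ddt\cF_0\le(\cK_\circ\tU_x,f)+C\eta\Delta^2+C\nu\|(\tU,\psi)\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: relative entropy.} Let $P=\rho\theta$, $\widetilde P=P-\bar P$, and $\sY=\sY(U)(f+\bar g)_x$. Let $\bar c$ be the sound speed of the profile. Then $\bar\rho_x/\bar\rho=\frac32\bar\theta_x/\bar\theta=\bar u_{1x}/\bar c$, and \eqref{eU} can be written as
\begin{gather*}
\sD\ln\frac\rho{\bar\rho}=-\tu_{1x}-\frac{\tu_1\bar u_{1x}}{\bar c},\qquad\frac32\sD\ln\frac\theta{\bar\theta}=-\tu_{1x}-\frac{\tu_1\bar u_{1x}}{\bar c}-\frac{3\sY_\theta}{2\theta},\\
\rho\sD\tu=-\Big(\widetilde P_x-\frac53\bar\theta\tr\,\frac{\bar u_{1x}}{\bar c}+\rho\psi_x+\rho\tu_1\bar u_{1x}\Big)e_1-\rho\sY_u .
\end{gather*}
Multiply these equations by $\bar\theta\tr$, $\rho\tth$ and $\tu$, and note that $\bar\theta\tr+\rho\tth=\widetilde P$. Put
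\[
W=\Psi(\bar\rho/\rho)+\tfrac32\Psi(\theta/\bar\theta),\qquad\Psi(s)=s-1-\ln s .
\]
Using $\ddt\int\rho X=\int\rho\sD X$ and $\sD\bar\theta=-\frac23\bar\theta\bar u_{1x}(1-\tu_1/\bar c)$, we obtain
\begin{equation}\label{ent}
\ddt\int\rho\big(\tfrac12|\tu|^2+\bar\theta W\big)+\int\bar u_{1x}\mathsf b+(\rho\tu_1,\psi_x)=-(\sS(U)\tU,\sY),
\end{equation}
where
\[
\mathsf b=\rho\tu_1^2+\frac{\tu_1}{\bar c}\Big(\rho\tth-\frac23\bar\theta\tr\Big)+\frac23\rho\bar\theta W\Big(1-\frac{\tu_1}{\bar c}\Big).
\]
Up to $O(\eta|(\tr,\tu_1,\tth)|^2)$, the function $\mathsf b$ equals $\tu_1^2+\bar c^{-1}\tu_1(\tth-\frac23\tr)+\frac13\tr^2+\frac12\tth^2$. This form is uniformly positive definite, because $\bar c\ge1$, $(\tth-\frac23\tr)^2\le\frac{10}3(\frac13\tr^2+\frac12\tth^2)$ and $\frac{10}3<4$. Thus $\bar u_{1x}\mathsf b\ge0$.

Consider the right side of \eqref{ent}. In the part containing $f_x$ we integrate by parts and freeze the coefficients. Since $\|\tU U_x\|\ls\eta\Delta$, \eqref{dual} shows that this part is $(\cK_\circ\tU_x,f)+O(\eta\Delta^2)$. The part containing $\bar g_x$ is at most
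\[
C\|\tU\|_{L^\infty}\big(\|\bar U_{xx}\|_{L^1}+\|\bar U_x\|^2+\|\tU_x\|^2\big)\ls\nu\|\tU\|_{L^\infty}+\eta\Delta^2 .
\]

\emph{Step 2: the electric term.} Let $\tr_{\mathrm e}=\re(\phi)-\re(\bar\phi)$, so that $\tr=\tr_{\mathrm e}-\Lambda^2\phi_{xx}$. The continuity equation gives
\[
(\rho\tu_1,\psi_x)=\big(\psi,\tr_t+(\bar u_1\tr)_x\big).
\]
The contribution of $-\Lambda^2\phi_{xx}$ is
\[
\frac{\Lambda^2}2\ddt\|\psi_x\|^2-\frac{\Lambda^2}2\int\bar u_{1x}\psi_x^2-\Lambda^2\big(\psi,\bar\phi_{xxt}+(\bar u_1\bar\phi_{xx})_x\big).
\]
By Lemma \ref{lprof} and $\Lambda^2\le\eta L$, the last two terms are $O(\eta\Delta^2+\nu\|\psi\|_{L^\infty})$.

For the contribution of $\tr_{\mathrm e}$, put
\[
\Pi(\bar\phi,\psi)=\int_0^\psi\{\re(\bar\phi+s)-\re(\bar\phi)\}\,ds,\qquad\chi=\re'/\re .
\]
Then $\bar\sD\Pi=\tr_{\mathrm e}\bar\sD\psi+\Pi_{\bar\phi}\bar\sD\bar\phi$ and $\bar\sD\bar\phi=-\bar u_{1x}/\chi(\bar\phi)$. Hence
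\[
\big(\psi,\pa_t\tr_{\mathrm e}+(\bar u_1\tr_{\mathrm e})_x\big)=\ddt\int\psi\tr_{\mathrm e}-(\tr_{\mathrm e},\bar\sD\psi)=\ddt\int(\psi\tr_{\mathrm e}-\Pi)+\int\bar u_{1x}\Big(\Pi-\frac{\Pi_{\bar\phi}}{\chi(\bar\phi)}\Big).
\]
The last integrand is nonnegative, since $\chi$ is nonincreasing and
\[
\chi(\bar\phi)\Pi-\Pi_{\bar\phi}=\int_0^\psi\re(\bar\phi+s)\{\chi(\bar\phi)-\chi(\bar\phi+s)\}\,ds\ge0 .
\]
Also $\psi\tr_{\mathrm e}-\Pi=\int_0^\psi s\re'(\bar\phi+s)\,ds\approx\psi^2$. The lemma follows with
\[
\cF_0=\int\Big\{\rho\big(\tfrac12|\tu|^2+\bar\theta W\big)+\psi\tr_{\mathrm e}-\Pi+\tfrac12\Lambda^2\psi_x^2\Big\}.\qedhere
\]
\end{proof}

\subsection{Estimates on the non-fluid part}
The following estimate also covers the first derivative.

\begin{lemma}\label{lmic}
For $\alpha=0,1$,
\[
\frac12\ddt\|e^{\phi/2}\pa_x^\alpha f\|^2+c\|\pa_x^\alpha f\|_\sigma^2\le-(\cK_\circ\pa_x^\alpha\tU_x,\pa_x^\alpha f)+C\eta h^{2\alpha}\cD .
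\]
\end{lemma}

\begin{proof}
Test \eqref{kin1}, for $\beta=0$, with $e^\phi\pa_x^\alpha f$. Use Lemma \ref{ltr} with $w=1$, and \eqref{guo}. The term containing $\cM_\circ'$ vanishes because $f$ is microscopic. In the term containing $\cK_\circ$, write $e^\phi=1+O(\eta)$.
\end{proof}

\section{High order energy estimates}\label{s6}

\subsection{First order derivative estimates on the fluid part}

\begin{lemma}\label{l1}
Let $\cF_1=\frac12\int\{\sS(U)\tU_x\cdot\tU_x+\re'(\phi)\psi_x^2+\Lambda^2\psi_{xx}^2\}$. Then
\[
\ddt\cF_1\le(\cK_\circ\tU_{xx},f_x)+C\eta h^2\Delta^2 .
\]
\end{lemma}

\begin{proof}
The cubic terms below are all bounded by a multiple of
\[
\|\pa_{t,x}(U,\phi)\|_{L^\infty}\,\|(\tU_x,\psi_x,\Lambda\psi_{xx})\|\,\|(\tU_x,\psi_t,\psi_x,\Lambda\psi_{xx})\|\ls h^{1/2}\Delta\cdot hE^{1/2}\cdot\Delta\le\eta h^2\Delta^2 ,
\]
where we used \eqref{time} and \eqref{small}.

Test \eqref{eU} with $-(\sS(U)\tU_x)_x$. Since $\sS\sA$ is symmetric, up to cubic terms we have
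\[
\frac12\ddt(\sS\tU_x,\tU_x)+(\rho\tu_{1x},\psi_{xx})=\big(\sY(U)f_x+\cO_h,\ \sS(U)\tU_{xx}+\cO_h\big).
\]
By \eqref{size} and \eqref{dual}, the right side is $(\cK_\circ\tU_{xx},f_x)+O(\eta h^2\Delta^2)$.

The continuity equation, the Poisson equation and \eqref{Oh} give
\[
\rho\tu_{1x}=-\sD\tr-\tr\bar u_{1x}-\tu_1\bar\rho_x=\Lambda^2\sD\psi_{xx}-\re'(\phi)\sD\psi+\cO_h .
\]
Multiply by $\psi_{xx}$ and integrate by parts. Since $\|\psi_{xx}\|\le h\Delta$, up to cubic terms we get
\[
(\rho\tu_{1x},\psi_{xx})=\frac12\ddt\int\{\Lambda^2\psi_{xx}^2+\re'(\phi)\psi_x^2\}+O(\eta h^2\Delta^2).\qedhere
\]
\end{proof}

\subsection{Second order derivative estimates}

\begin{lemma}\label{l2}
Let $\cF_2=\frac12\|e^{\phi/2}f_\sharp\|^2+\frac12(\cA^{-1}\rho_{xx},\rho_{xx})$. Then
\[
\ddt\cF_2+c\|f_{xx}\|_\sigma^2\le C\eta h^2\cD .
\]
\end{lemma}

\begin{proof}
Test \eqref{kin2} with $e^\phi f_\sharp$ and use Lemma \ref{ltr}. By \eqref{guo} and \eqref{sharp},
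\[
-(\cL f_\sharp,e^\phi f_\sharp)\ge c\|f_{xx}\|_\sigma^2-C\eta^2h^2\Delta^2 .
\]
In the electric term, replacing $e^\phi$ by $1$ costs $O(\eta h^2\Delta^2)$. Since $\langle v_1m,f_\sharp\rangle=(\rho u_1)_{xx}$, what remains is
\[
-\big(\pa_x\cA^{-1}\rho_{xx},(\rho u_1)_{xx}\big)=-(\cA^{-1}\rho_{xx},\rho_{xxt})=-\frac12\ddt(\cA^{-1}\rho_{xx},\rho_{xx}).\qedhere
\]
\end{proof}

Now put
\[
\cE_1=\cF_0+\tfrac12\|e^{\phi/2}f\|^2+h^{-2}\big(\cF_1+\tfrac12\|e^{\phi/2}f_x\|^2+\cF_2\big).
\]
When Lemmas \ref{l0}, \ref{lmic}, \ref{l1} and \ref{l2} are added, the terms containing $\cK_\circ$ cancel. Thus
\begin{equation}\label{E1}
\ddt\cE_1+c\Delta_0^2\le C\eta\cD+C\nu\|(\tU,\psi)\|_{L^\infty}.
\end{equation}
Since $f_{xx}$ is orthogonal to $\cM_\circ'\tU_{xx}$, \eqref{sharp} shows that
\begin{equation}\label{E1eq}
c\|(\tU,f)\|_{2,h}^2-CL^{-1}\le\cE_1\le C(E+L^{-1}).
\end{equation}

\subsection{Dissipation of the fluid part}

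\begin{lemma}\label{lI}
There is a functional $\cI$ with $|\cI|\ls\|(\tU,f)\|_{2,h}^2$ such that
\[
\ddt\cI+c\|(\tU_x,\psi_x,\Lambda\psi_{xx})\|_{1,h}^2\le C\Delta_0\Delta+C\eta\Delta^2 .
\]
\end{lemma}

\begin{proof}
In this proof all inner products and norms are those of $\|\cdot\|_{1,h}$. We have
\[
\ddt(f,\cK_\circ\tU_x)=(f_t,\cK_\circ\tU_x)-(f_x,\cK_\circ\tU_t).
\]
The last term is $O(\Delta_0\Delta)$, by \eqref{time}. For the first, use \eqref{kin1} with $\beta=0$ and $\alpha=0,1$. The test function is Gaussian in $v$, so the terms containing $f$ contribute $O(\Delta_0\Delta)$. By \eqref{dual},
\[
\ddt(f,\cK_\circ\tU_x)+c\|(\tu_x,\tth_x)\|^2\le C\Delta_0\Delta+C\eta\Delta^2 .
\]
Next, \eqref{lin} gives
\begin{align*}
\ddt(\tu_1,\tr_x)&=(\tu_{1t},\tr_x)-(\tu_{1x},\tr_t)\\
&\le-\|\tr_x\|^2-(\cA^{-1}\tr_x,\tr_x)-(\tth_x,\tr_x)+\|\tu_{1x}\|^2+C\Delta_0\Delta+C\eta\Delta^2 .
\end{align*}
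Here $\cA^{-1}\ge0$. Take $\cI=(f,\cK_\circ\tU_x)+c'(\tu_1,\tr_x)$ with $c'$ small. This controls $\|\tU_x\|^2$. Finally $\|(\psi_x,\Lambda\psi_{xx})\|\ls\|\tr_x\|+\eta\Delta$, by \eqref{lin}.
\end{proof}

\section{Weighted energy estimates}\label{s7}

\begin{lemma}\label{lw}
There is a functional $\cE_2\approx\sum_{|\gamma|\le2}h_\gamma^2\|w_\gamma f_\gamma\|^2$ such that
\[
\ddt\cE_2+c\sum_{|\gamma|\le2}h_\gamma^2\|w_\gamma\pa^\gamma f\|_\sigma^2+c|q'|\cH^\sharp\le C\big(\Delta_0^2+\|\tU_x\|_{1,h}^2\big)+C\eta\cD .
\]
\end{lemma}

\begin{proof}
For $j=0,1,2$ let $D_j$ be the sum of $h_\gamma^2\|w_\gamma\pa^\gamma f\|_\sigma^2$ over $|\gamma|\le2$ with $|\beta|=j$. Put $\Theta^2=\Delta_0^2+\|\tU_x\|_{1,h}^2+\eta^2\Delta^2$.

Test \eqref{kin1} and \eqref{kin2} with $h_\gamma^2e^\phi w_\gamma^2f_\gamma$. Use Lemma \ref{ltr} on the left and \eqref{coer} for $\cL f_\gamma$. The terms containing $\cK_\circ$, $\sY_\circ$, $\cA^{-1}$ and $R_\gamma$ are $O(\Theta)$ in the norm $h_\gamma\|w_\gamma\cdot\|_{\sigma'}$, so Young's inequality applies to them.

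If $\beta=0$, the error in \eqref{coer} is $h_\gamma^2\|f_\gamma\|_-^2\ls\Theta^2$. By \eqref{sharp}, we may replace $f_\sharp$ by $f_{xx}$ in the dissipation at the cost $C\Theta^2$.

If $|\beta|=j\ge1$, the error in \eqref{coer} is $O(D_{j-1})$, because $|\nabla_vg|_-\ls|g|_\sigma$. The commutator \eqref{comm} costs $C\sum_{i<j}D_i$ after Young's inequality. By \eqref{hier}, the streaming term in \eqref{kin1} contributes at most
\[
Ch_\gamma^2\,\|\jv^{-1/2}w_\gamma\pa_x^{\alpha+1}\pa_v^{\beta-e_1}f\|\ \|\jv^{1/2}w_\gamma\pa_{v_1}\pa_x^\alpha\pa_v^{\beta-e_1}f\|\ls D_{j-1}.
\]
Hence, for each $j$,
\[
\sum_{|\beta|=j}h_\gamma^2\Big(\ddt\|e^{\phi/2}w_\gamma f_\gamma\|^2+|q'|\,\|\jv^{1/2}w_\gamma f_\gamma\|^2\Big)+cD_j\le C\sum_{i<j}D_i+C\Theta^2+C\eta\cD .
\]
Multiply by $(c')^j$, with $c'$ small, and sum over $j$.
\end{proof}

\section{Global existence and convergence rate}\label{s8}

\begin{proof}[Proof of Theorem \ref{t2}]
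\emph{Step 1: the a priori estimate.} Assume \eqref{apriori}. By Lemmas \ref{lI} and \ref{lw}, for $C_1$ large,
\[
\ddt(\cE_2+C_1\cI)+c(D+|q'|\cH^\sharp)\le C\Delta_0\Delta+C\eta\cD .
\]
Use $C\Delta_0\Delta\le\frac c2\Delta^2+C'\Delta_0^2$, and add a large multiple $C_2$ of \eqref{E1}. By \eqref{E1eq}, \eqref{sharp} and Lemma \ref{lpoi}, the functional $\cE=\cE_2+C_1\cI+C_2\cE_1$ satisfies
\[
cE-CL^{-1}\le\cE\le C(E+L^{-1}).
\]
Now fix $\eta$ so small that the error $C\eta\cD$ is absorbed. Since $\|(\tU,\psi)\|_{L^\infty}\ls(ED)^{1/4}$, we obtain
\begin{equation}\label{final}
\ddt\cE+c(D+|q'|\cH^\sharp)\le C\frac{\nu^2}h+C\nu(ED)^{1/4}.
\end{equation}
Let $Z=\sup_{[0,T]}E+\int_0^T(D+|q'|\cH^\sharp)$. We have $\int_0^\infty\nu^2/h=(hL)^{-1}\le L^{-1/2}$, and H\"older's inequality gives
\[
\int_0^T\nu(ED)^{1/4}\le Z^{1/2}\Big(\int_0^\infty\nu^{4/3}\Big)^{3/4}\ls Z^{1/2}L^{-1/4}.
\]
Integrating \eqref{final}, we get $Z\ls E(0)+L^{-1/2}$. By \eqref{sharp}, $\cH\ls\cH^\sharp+E+L^{-1}$, and $\int_0^T|q'|\le1$. Since $|q'|=q_2q_3$, this proves \eqref{main} on $[0,T]$.

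\emph{Step 2: continuation.} The right side of \eqref{main} is at most $C_0(k^{1/3}+k^{1/2})h$. For small $k$ this is at most $\frac12k^{1/6}h$. By \eqref{size} and \eqref{time}, $q_3\ls\Delta^2/h$. Hence, for small $k$,
\[
q_2\int_0^Tq_3\le Ck^{-1/12}\big(k^{1/6}+h^{-2}L^{-1}\big)\le Ck^{1/12}\le\tfrac14q_1 .
\]
So both bounds in \eqref{apriori} hold with room to spare. They also imply
\[
\|F(T)/m-\cM(\bar U(T))\|_{X_2}\ls E(T)^{1/2}+L^{-1/2}\ls\eta\qquad\text{for the exponent }q(T).
\]
Proposition \ref{ploc} therefore extends the solution by a fixed time, and $E$, $\int D$ and $q$ are continuous on the extension. The same applies at $T=0$. By continuity the solution is global and satisfies \eqref{main}. Uniqueness, nonnegativity and regularity follow from Proposition \ref{ploc}.
\end{proof}

Both remaining statements use the following consequence of Sobolev's inequality and Lemma \ref{lprof}:
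\begin{equation}\label{conv}
\Big\|\frac{F-M_{U^R}}m\Big\|_{L^\infty_xL^2_v}+\|\phi-\phi^R\|_{L^\infty}\ls(hE)^{1/2}+\frac1L+\frac Lt\ln\Big(2+\frac tL\Big).
\end{equation}
In the original variables, $L/t$ becomes $\delta/t$.

\begin{proof}[Proof of Corollary \ref{c1}]
Here $h=\eps^{1-a}$, $\Lambda=\eps^{b-1}$ and $kL=\eps^{-\frac25(1+a)}$, so \eqref{ab} gives \eqref{hyp}. Since $a\ge\frac23$, we have $\eps^{2/3}\le\eps^{\frac65-\frac45a}\le h^2$. Thus $E(0)\le k^{1/3}h$, and Theorem \ref{t2} applies. Moreover
\[
h\big(E(0)+L^{-1/2}\big)\le(k^{1/3}+k^{1/2})\,\eps^{\frac65-\frac45a}.
\]
Multiplying \eqref{main} by $h$ gives the stated bound for small $k$. The rate follows from \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $l=2$, $k=k_0$ and $h=(kL)^{-1/2}$. By \eqref{range}, $kL\ge\max\{\eps^{-2/3},\Lambda^2\}$ and $\Lambda\ge1$, so \eqref{hyp} holds. For the data $M_{\bar U(0)}$ we have $\tU=0$ and $f=-\bar g$ at $t=0$. Lemmas \ref{lprof} and \ref{lpoi} give
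\[
E(0)\le CL^{-1}=Ckh^2\le k^{1/3}h ,
\]
after decreasing $k_0$ if necessary. Theorem \ref{t2} yields a classical solution with $hE\ls hL^{-1/2}\le(kL)^{-1}\le\eps^{2/3}$. Now \eqref{conv} gives \eqref{rate}.
\end{proof}

\section{Appendix}

We first justify \eqref{ident}. Suppose that $\pa_{t,x}\phi$ is bounded and that $w$ is independent of $t$, with $|\nabla w|\ls w$. Suppose also that $wg(0)\in L^2$, that $\|wg\|+\|wg\|_\sigma\in L^2_t$, and that $w\cT g$ is the sum of a term in $L^2_t(\|\cdot\|_{\sigma'})$ and a term in $L^1_tL^2_{x,v}$.

Multiply $e^{\phi/2}wg$ by a radial cutoff at $|v|\approx R$ and mollify in $x$. The usual energy identity for $\pa_t+v_1\pa_x$ then applies. Remove the mollification and let $R\to\infty$. The cutoffs converge strongly for $|\cdot|_\sigma$, and their gradients are $O(1/R)$. This gives $wg\in C_tL^2$ and \eqref{ident}. If $q(t)$ decreases, the extra term has a sign and passes to the limit by monotone convergence.

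\begin{proposition}\label{ploc}
Assume \eqref{hyp}, with $\eta$ small, and fix an exponent $q\in(0,1]$. There are $\eta_1,T_0>0$, depending only on $\re$ and $l$, with the following property. If $g=F/m-\cM(\bar U)$ satisfies $\|g(t_0)\|_{X_2}\le\eta_1$, then \eqref{vpl1} has a unique solution on $[t_0,t_0+T_0]$, and $g\in C_tX_2\cap L^2_tY_2$. If $F(t_0)\ge0$, then $F\ge0$. If $g(t_0)\in X_5$, then $g\in L^\infty_tX_5$ and the solution is classical.
\end{proposition}

\begin{proof}
\emph{Iteration.} Let $\bar\cM=\cM(\bar U)$ and $g^0\equiv g(t_0)$. Given $g^n$, let $G^n=\bar\cM+g^n$. Let $\phi^n$ be the potential of $mG^n$, given by Lemma \ref{lpoi} with $h=1$, and let $\cT^n$ be the corresponding operator. Define $g^{n+1}$, with data $g(t_0)$, by the linear equation $\cT^nG^{n+1}=\Gamma(G^n,G^{n+1})$, that is,
\begin{equation}\label{iter}
\cT^ng^{n+1}=\Gamma(G^n,g^{n+1})+\Gamma(g^n,\bar\cM)-\cT^n\bar\cM .
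\end{equation}
Suppose that $\|g^n\|_{X_2}\le3\eta_1$. Every $G^n$ with $n\ge1$ satisfies the continuity equation, and $g^0$ is independent of $t$. So the Poisson equation gives $\|\phi_x^n\|_{H^2}+\|\phi_t^n\|_{H^1}\ls1$.

Moreover $\sup_x|G^n-m|_-\ls\eta+\eta_1$. By \eqref{tri}, the operator $\Gamma(G^n,\cdot)$ then satisfies \eqref{coer}. By \eqref{ident}, the weak form of \eqref{iter} is coercive on smooth test functions, with the weight $e^{-Ct}e^{\phi^n}w_0^2$. Lions's extension of the Lax-Milgram lemma \cite[Chapter III]{Lions}, which requires coercivity only on test functions, gives a weak solution. It is unique by \eqref{ident}.

\emph{Bounds.} Let $|\gamma|\le N$, where $2\le N\le5$. Apply $\pa^\gamma$ to \eqref{iter} and use \eqref{leib} and \eqref{tri}, with one factor of each product in $L^\infty_x$. Since $|wg|_\sigma\ls|wg|_2+|w\nabla_vg|_2$, we get
\begin{gather*}
\cT^n\pa^\gamma g^{n+1}=\Gamma(G^n,\pa^\gamma g^{n+1})+R+R',\\
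\|w_\gamma R\|_{\sigma'}+\|w_\gamma R'\|\le C_N\big(1+\|g^n\|_{X_N}+\|g^{n+1}\|_{X_N}\big).
\end{gather*}
Here $R$ collects the other collision terms, and $R'$ collects $-\pa^\gamma\cT^n\bar\cM$ and the commutator with $\cT^n$. The constant $C_2$ depends only on $\re$ and $l$. For $N\ge3$, the constant $C_N$ also depends on $q$ and on bounds for $g^n$ and $g^{n+1}$ in $X_{N-1}$.

The derivatives exist by the same estimate for difference quotients, taken in order of increasing $|\gamma|$ and then increasing $|\beta|$. Indeed, by \eqref{tri} and \eqref{hier}, each source term is controlled by the energy or dissipation of the derivatives that precede it.

For $N=2$, \eqref{ident} and $\frac12\le e^{\phi^n}\le2$ give, with $s=t-t_0$,
\[
\|g^{n+1}(t)\|_{X_2}^2+c\int_{t_0}^t\|g^{n+1}\|_{Y_2}^2\le e^{Cs}(4\eta_1^2+Cs).
\]
This is at most $9\eta_1^2$ for $s\le T_0$, if $T_0$ is small, which closes the induction on $n$. For $N=3,4,5$ in turn, the estimate is linear in the $X_N$ norms. If $g(t_0)\in X_5$, Gronwall's inequality bounds these norms on the same interval, uniformly in $n$.

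\emph{Convergence and uniqueness.} The difference $d^n=g^{n+1}-g^n$ solves
\[
\cT^nd^n=\Gamma(G^n,d^n)+\Gamma(d^{n-1},G^n)+(\phi^n-\phi^{n-1})_x\sd G^n .
\]
We have $\sup_x|G^n|_\sigma\ls1$, and $\sd G^n$ is bounded in $(L^2_x+L^\infty_x)L^2_v$. The Poisson equation gives $\|(\phi^n-\phi^{n-1})_x\|_{H^1}\ls\|d^{n-1}\|$. Hence
\[
\ddt\|e^{\phi^n/2}d^n\|^2\ls\|d^n\|^2+\|d^{n-1}\|^2 .
\]
So $g^n$ converges in $C_tL^2$ to a solution in $L^\infty_tX_2\cap L^2_tY_2$. Continuity in $X_2$ follows from \eqref{ident} for each $\pa^\gamma g$. The same difference estimate compares this solution with any other, and Gronwall's inequality gives uniqueness. If $g\in L^\infty_tX_5$, then interpolation, Sobolev's embedding in $\R^4$ and the equation show that $F$ is $C^1$ in $t$ and $C^2$ in $(x,v)$.

\emph{Sign.} Let $G_-=\min\{F/m,0\}$. Where $F<0$ we have $|G_-|\le|g|$ and $|\nabla_v\bar\cM|\ls\jv\bar\cM\le\jv|g|$. So $e^\phi G_-$ may be used as a test function. The operator $\Gamma(F/m,\cdot)$ is local in $v$ and satisfies \eqref{coer}. Therefore $\ddt\|e^{\phi/2}G_-\|^2\ls\|G_-\|^2$, and $G_-=0$ if $F(t_0)\ge0$.
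\end{proof}

\begin{thebibliography}{99}

\bibitem{DeL} P. Degond and M. Lemou, Dispersion relations for the linearized Fokker-Planck equation, \emph{Arch. Ration. Mech. Anal.} 138 (1997), 137--167.

\bibitem{DL} R.-J. Duan and S.-Q. Liu, Global stability of the rarefaction wave of the Vlasov-Poisson-Boltzmann system, \emph{SIAM J. Math. Anal.} 47 (2015), 3585--3647.

\bibitem{DYY21} R.-J. Duan, D.-C. Yang and H.-J. Yu, Small Knudsen rate of convergence to rarefaction wave for the Landau equation, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1535--1592.

\bibitem{DYY} R.-J. Duan, D.-C. Yang and H.-J. Yu, Global quasineutral Euler limit for the Vlasov-Poisson-Landau system with rarefaction waves, arXiv:2212.07654.

\bibitem{DY} R.-J. Duan and H.-J. Yu, The Vlasov-Poisson-Landau system near a local Maxwellian, \emph{Adv. Math.} 362 (2020), 106956.

\bibitem{G02} Y. Guo, The Landau equation in a periodic box, \emph{Comm. Math. Phys.} 231 (2002), 391--434.

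\bibitem{G12} Y. Guo, The Vlasov-Poisson-Landau system in a periodic box, \emph{J. Amer. Math. Soc.} 25 (2012), 759--812.

\bibitem{HK} D. Han-Kwan, Quasineutral limit of the Vlasov-Poisson system with massless electrons, \emph{Comm. Partial Differential Equations} 36 (2011), 1385--1425.

\bibitem{K} S. Kawashima, The Boltzmann equation and thirteen moments, \emph{Japan J. Appl. Math.} 7 (1990), 301--320.

\bibitem{KMN} S. Kawashima, A. Matsumura and K. Nishihara, Asymptotic behavior of solutions for the equations of a viscous heat-conductive gas, \emph{Proc. Japan Acad. Ser. A} 62 (1986), 249--252.

\bibitem{Lions} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem{LYY} T.-P. Liu, T. Yang and S.-H. Yu, Energy method for Boltzmann equation, \emph{Physica D} 188 (2004), 178--192.

\bibitem{LYYZ} T.-P. Liu, T. Yang, S.-H. Yu and H.-J. Zhao, Nonlinear stability of rarefaction waves for the Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 181 (2006), 333--371.

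\bibitem{LY} T.-P. Liu and S.-H. Yu, Boltzmann equation: micro-macro decompositions and positivity of shock profiles, \emph{Comm. Math. Phys.} 246 (2004), 133--179.

\bibitem{MN} A. Matsumura and K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, \emph{Japan J. Appl. Math.} 3 (1986), 1--13.

\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian, \emph{Arch. Ration. Mech. Anal.} 187 (2008), 287--339.

\bibitem{WXYZ} G.-H. Wang, L.-D. Xu, T. Yang and M.-Y. Zhong, Hydrodynamic limit of rarefaction wave for the Vlasov-Maxwell-Landau system with Coulomb potential, arXiv:2602.21506.

\bibitem{WY} L. S. Wang and J. Yu, Smooth expanding planar simple waves for Euler-Poisson-Boltzmann: uniform stability and quasineutral expansion, arXiv:2609.01589.

\bibitem{Xin} Z.-P. Xin, Zero dissipation limit to rarefaction waves for the one-dimensional Navier-Stokes equations of compressible isentropic gases, \emph{Comm. Pure Appl. Math.} 46 (1993), 621--665.

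\bibitem{XZ} Z.-P. Xin and H.-H. Zeng, Convergence to rarefaction waves for the nonlinear Boltzmann equation and compressible Navier-Stokes equations, \emph{J. Differential Equations} 249 (2010), 827--871.

\bibitem{Yong} W.-A. Yong, Entropy and global existence for hyperbolic balance laws, \emph{Arch. Ration. Mech. Anal.} 172 (2004), 247--266.

\end{thebibliography}

\end{document}
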